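\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Proof of the skyrmion-antiskyrmion glass in the 2D random-field exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the square-lattice Heisenberg ferromagnet in a weak static random field, for any system size above the Imry-Ma length $R_f$. We prove that the ground state contains skyrmions and antiskyrmions at a concentration of exact order $R_f^{-2}$, and that those much smaller than $R_f$ are rare. We also prove that the system is a glass. It has exponentially many low-lying energy minima that are labeled by skyrmion occupation numbers and separated by finite barriers. The exchange energy and the absolute topological charge of a correlated area, found numerically to be close to those of one skyrmion, are shown to diverge in the weak-field limit. In the ground state they behave as $4J\ln(R_f/a)$ and $(2\pi)^{-1}\ln(R_f/a)$, and they are asymptotically at least that large in any state relaxed from a collinear one.
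\end{abstract}

\maketitle

Since the work of Larkin \cite{Larkin} and of Imry and Ma (IM) \cite{IM}, a weak static random field (RF) has been known to limit the order in a low-dimensional magnet to a finite length $R_f$. The loss of magnetization was proved by Aizenman and Wehr \cite{AW} and made quantitative by Dario, Harel, and Peled \cite{DHP}. These theorems do not describe the state that replaces the ferromagnet. Simulations indicate that it has many energy minima \cite{Garanin} and that its metastability is controlled by topology \cite{PGC}. For three-component spins in two dimensions, Chudnovsky and Garanin \cite{CG} proposed that it is a skyrmion-antiskyrmion glass. Their evidence included the numerical observation that a correlated area has roughly the energy and the absolute topological charge of one skyrmion. Related glasses have been studied in random-anisotropy films \cite{NJP} and in superfluid $^3$He \cite{Volovik}. As far as we know, the published theory of all of them rests on simulations and scaling arguments.

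In this Letter we prove that the glass proposed in Ref.~\cite{CG} exists, and we show that the two numbers quoted in its support are not constants. A change of spin variables splits each configuration into a small ripple, which follows the RF, and a texture, which has a bounded energy per IM domain in the ground state. The skyrmions belong to the texture, while the ripple dominates the exchange energy and the topological charge density (TCD). The change of variables is a multiscale version of the one that Crawford used for XY spins in a uniaxial RF \cite{Crawford}. The subtraction of a divergent energy follows a practice familiar from singular stochastic equations \cite{HL,IORT}.

The model is that of Ref.~\cite{CG},
\begin{equation}\label{model}
H(s)=\sum_x\left[\tfrac12|\nabla s|^2-h\,\eta\cdot s\right],
\end{equation}
on a periodic $L\times L$ lattice, with exchange constant $J=1$ and spacing $a=1$. The spins $s_x$ are unit vectors, and the $\eta_x$ are independent and uniform on the unit sphere. We write $\nabla_\beta$, $\beta=1,2$, for forward differences and $\Delta$ for the lattice Laplacian. The disorder average is $\E$, the average over both disorder and sites is $\langle\cdot\rangle$, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. We take $R_f$ from Ref.~\cite{CG} and put
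\begin{equation}
R_f=\frac{\sqrt{6\pi}}{h},\qquad \N=\frac{L^2}{R_f^2},\qquad
\Lambda=\ln R_f,\qquad \sigma^2=\frac{h^2\Lambda}{12\pi}.
\end{equation}
Throughout, $h$ is sufficiently small and $L\ge R_f$ is arbitrary. Positive constants $c,C$ may change from line to line but never depend on $h$ or $L$. The TCD is $q=(4\pi)^{-1}s\cdot(\nabla_1s\times\nabla_2s)$. The exchange energy and the absolute charge of a correlated area $(2R_f)^2$ are
\begin{equation}
E_{\rm CA}=2R_f^2\|\nabla s\|_2^2,\qquad Q_{\rm CA}=4R_f^2\|q\|_1 .
\end{equation}

To define a skyrmion, cut each plaquette into two triangles, interpolate the spins linearly, and normalize. This is nonsingular wherever nearest neighbors differ by at most $1/2$. Let $U$ be a union of such plaquettes that is homeomorphic to a disk and has all its boundary spins in one open hemisphere. The interpolated field on $U$ covers the other hemisphere an integer number $d$ of times, counted with sign. We call $U$ a skyrmion of charge $d$ if $d\ne0$, and neutral if $d=0$. Antiskyrmions are the case $d<0$. Any unit field $u$ with $|u-s|\le1/20$ on $U$ still covers a cap of area $\pi$ with degree $d$, by linear homotopy. Since area is bounded by exchange energy,
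\begin{equation}\label{area}
|d|\le C\sum_{{\rm bonds\ of\ }U}|\nabla_\beta u|^2 .
\end{equation}
We shall prove four statements.

(I) {\it For every integer $d\neq0$ there is $c>0$ such that, with probability at least $1-e^{-c\N}$, every ground state contains at least $c\N$ disjoint skyrmions of charge $d$. Conversely, let $S(\lambda)$ be the maximum of $\sum|d|$ over families of disjoint ground-state skyrmions of diameter at most $\lambda\le\infty$. Then for every $p\ge1$}
\begin{equation}\label{count}
\E S(\lambda)\le C_p\,\N\,\min(1,\lambda/R_f)^p .
\end{equation}

(II) {\it For every $\delta>0$ there is $c>0$ such that, with probability at least $1-e^{-c\N}$, the sample has $\nu\ge c\N$ disjoint cells with the following property. For each subset of the cells there is a local minimum of $H$ in which a central square of every chosen cell is a skyrmion and a central square of every other cell is neutral. These $2^\nu$ minima are distinct and lie at most $\delta\nu$ above the ground state. Any continuous path from one of them to another rises at least $c$ above its initial energy.}

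(III) {\it Let $s$ be a stationary point of $H$, chosen for each realization of the RF so that $\E H\le0$. This includes any state obtained by relaxation from a fixed collinear one, as in Ref.~\cite{CG}. Then, as $h\to0$,
\begin{equation}\label{logs}
E_{\rm CA}\ge[1-o(1)]\,4\Lambda,\qquad
Q_{\rm CA}\ge[1-o(1)]\,\frac{\Lambda}{2\pi}.
\end{equation}
In the ground state both relations are asymptotic equalities, $\E H=-\N[\Lambda+O(1)]$, and $4\pi q/\sigma^2$ at a random site converges in law to the density $\frac12e^{-|t|}$. Moreover, for $1\le R=|{\bf R}|\le R_f/2$ the ground state has}
\begin{equation}\label{CF}
1-\langle s_x\cdot s_{x+{\bf R}}\rangle=\frac{R^2}{2R_f^2}
\left[\ln\frac{R_f}{R}+O\!\left(\sqrt{\ln\frac{R_f}{R}}\right)\right].
\end{equation}

(IV) {\it For any choice of local minima, however high their energy, $\|\nabla s\|_2^2\le Ch^{2/3}$. By Eq.~(\ref{area}) the same bound holds for their mean concentration of disjoint skyrmions.}

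We start with the change of variables, which is needed for a slightly more general RF. Let $0<\epsilon\le1/80$ and $\ell=2^K\le\min(L,\epsilon/h)$. Let the vectors $\xi_x$ be independent and centered, with $|\xi_x|\le2$. Assume that each covariance matrix is within $1/\ell$ of a multiple of the unit matrix; the multiple may depend on $x$. Let $H_\xi$ be Eq.~(\ref{model}) with $\xi$ in place of $\eta$. The notation $Y\prec y$ means that $(\E|Y|^p)^{1/p}\le C_p\,y$ for every $p$, uniformly over sites. We construct a bijection $s=\G u$ of spin configurations that depends only on $\xi$, acts smoothly on each spin separately, and satisfies $|s-u|\le4\epsilon$ and
\begin{equation}\label{normal}
H_\xi(\G u)=\sum_x\left[-\tau_x+\tfrac12|\nabla u|^2+\Theta_x(u)\right],\qquad
|\Theta_x(u)|\le C\epsilon|\nabla u(x)|^2+Z_x,\qquad Z_x\prec \frac h\ell .
\end{equation}
Here $\tau_x$ is deterministic, $Z_x\geq0$ depends only on $\xi$, and $\Theta_x$ involves $u$ only at $x$ and its two forward neighbors. The constants do not depend on $\epsilon$ or $\ell$.

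Put $G_j=(4^{-j}-\Delta)^{-1}$ for $0\le j\le K$, $G_{-1}=0$, and $B_j=G_j-G_{j-1}$. The Fourier symbol obeys $0\le B_j(k)\le C4^j(1+4^jk^2)^{-2}$. The fields $\phi_j=hB_j\xi$ add up to $\phi=hG_K\xi$, and $h\xi=(\ell^{-2}-\Delta)\phi$. We use the Hoeffding and Hanson-Wright inequalities \cite{RV}: for bounded independent centered variables, the $L^p$ norm of a linear form or of a centered quadratic form is at most $C_p$ times the Euclidean norm of its coefficients. With Parseval's identity and $\kappa_j=K-j+1$ this gives
\begin{equation}\label{phi}
\phi_j\prec h2^j,\qquad \nabla\phi_j\prec h,\qquad
a_j\equiv\sum_{i\ge j}|\nabla\phi_i|\prec h\kappa_j .
\end{equation}
The matrix $\sum_\beta\nabla_\beta\phi\otimes\nabla_\beta\phi$ has mean $\tau_x{\bf 1}+O(h^2\kappa_0/\ell)$, which defines $\tau_x$. Let $W$ be this matrix minus its mean. For a convolution operator $T$ the quadratic-form bound reads
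\[
TW\prec h^2\Big[L^{-4}\sum_{k,k'}|T(k)|^2\gamma(k')\gamma(k-k')\Big]^{1/2},
\qquad \gamma(k)=\frac1{k^2+\ell^{-2}} .
\]
One has $L^{-2}\sum_{k'}\gamma(k')\gamma(k-k')\le C\gamma(k)\ln(2+\ell|k|)$. To see this, take $|k'|\le|k-k'|$ by symmetry, use $\gamma(k-k')\le4\gamma(k)$ for $|k'|\le|k|+1/\ell$, and use $\gamma(k-k')\le\gamma(k')$ otherwise. Summation over $k$ then yields
\begin{equation}\label{W}
\Delta B_jW\prec h^2\kappa_j,\qquad \nabla B_jW\prec h^22^j\kappa_j,\qquad
\ell^{-2}G_KW\prec h^2 .
\end{equation}

Let $\epsilon_j=\epsilon\,2^{(j-K)/2}$, and let $\psi_j$ be the projection of $\phi_j$ onto the ball of radius $\epsilon_j$. On a bond $xy$ the increment of $\psi_j$ is at most that of $\phi_j$. So is the increment of $\phi_j-\psi_j$, which in addition vanishes unless $|\phi_j(x)|+|\phi_j(y)|>\epsilon_j$. Hence
\begin{equation}\label{trunc}
\nabla(\phi_j-\psi_j)\prec h\cdot h2^j/\epsilon_j\le h\,2^{(j-K)/2}.
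\end{equation}
Write $P_s={\bf 1}-s\otimes s$, and let $g_v$ be the time-one flow of $\dot s=P_sv$ on the sphere, which is a M\"obius map. We define $\G$ at each site by
\[
s^{K+1}=u,\qquad s^j=g_{\psi_j}(s^{j+1}),\qquad s=s^0 .
\]
Then $|s-s^{j+1}|\le\sum_{i\le j}\epsilon_i\le4\epsilon_j$. The map $g_v(s)$ is smooth, $g_0$ is the identity, and $\partial_vg_v(s)=P_s$ at $v=0$. With $P=P_{s_x}$, Taylor's formula therefore gives
\[
|\nabla s^j-\nabla s^{j+1}-P\nabla\psi_j|\le C\epsilon_j\left(|\nabla s^{j+1}|+|\nabla\phi_j|\right).
\]
Since $\sum\epsilon_j\le4\epsilon$, induction shows that $|\nabla s^j|\le C(|\nabla u|+a_j)$. Summing over $j$ and using Eqs.~(\ref{phi}) and (\ref{trunc}), we get
\begin{equation}\label{gauge}
|\nabla s-P\nabla\phi-\nabla u|\le C\epsilon|\nabla u|+\zeta,\qquad
\zeta=\sum_j\left[C\epsilon_ja_j+|\nabla(\phi_j-\psi_j)|\right]\prec h .
\end{equation}

Summation by parts and the identity $s\cdot\nabla_\beta s=-\frac12|\nabla_\beta s|^2$ give
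\begin{equation}\label{square}
H_\xi=\sum_x\Big[\tfrac12|\nabla s-P\nabla\phi|^2-\tfrac12|P\nabla\phi|^2
+\tfrac12\sum_\beta(s\cdot\nabla_\beta\phi)|\nabla_\beta s|^2-\ell^{-2}\phi\cdot s\Big].
\end{equation}
The first term differs from $\frac12|\nabla u|^2$ by at most $C\epsilon|\nabla u|^2+C\zeta^2/\epsilon$, and $\zeta^2/\epsilon\prec h/\ell$. The third is at most $Ca_0(|\nabla u|^2+a_0^2)$. Because $|\nabla u|^2\le8$, this is at most $C\epsilon|\nabla u|^2+Ca_0^3/\epsilon^2$, and $a_0^3/\epsilon^2\prec h\kappa_0^3/\ell^2\le Ch/\ell$. The fourth is at most $\ell^{-2}|\phi|\prec h/\ell$. In the second, $|P\nabla\phi|^2=2\tau_x+{\rm tr}\,PW+O(h^2)$. We insert $W=\ell^{-2}G_KW-\sum_j\Delta B_jW$, put $P^j=P_{s^j}$, and sum by parts:
\begin{equation}\label{PW}
\sum_x{\rm tr}\,PW=\sum_x{\rm tr}\Big\{\ell^{-2}PG_KW+\sum_j\left[(P^j-P)\Delta B_jW+\nabla P^j\cdot\nabla B_jW\right]\Big\}.
\end{equation}
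Here $|P^j-P|\le C\epsilon_j$ and $|\nabla P^j|\le C(|\nabla u|+a_j)$. By Eqs.~(\ref{phi}) and (\ref{W}), the summand on the right is bounded by $Y_1|\nabla u|+Y_2$, where $Y_1\prec h^2\ell\le\epsilon h$ and $Y_2\prec h^2$ do not depend on $u$. Finally $Y_1|\nabla u|\le\epsilon|\nabla u|^2+Y_1^2/\epsilon$ and $h^2\le h/\ell$. This proves Eq.~(\ref{normal}).

The second tool is a way to join a texture to a uniform state. It uses the projection of Hardt, Kinderlehrer, and Lin \cite{HKL} and the hole-filling argument of Widman \cite{Widman}. Garban and de Montgolfier \cite{GM} recently obtained estimates of this kind for the lattice model without disorder. Let $D_r$ be the square $|x|_\infty\le r$, and let $\mathcal A=D_{r+w}\setminus D_r$ with $w\ge2$. For any unit field $u$ and unit vector $e$ there is a unit field $u'$, equal to $e$ on $D_{r+1}$ and to $u$ outside $D_{r+w-1}$, such that
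\begin{equation}\label{glue}
\sum_{\mathcal A}|\nabla u'|^2\le C\sum_{\mathcal A}\left(|\nabla u|^2+w^{-2}|u-e|^2\right),\qquad
\sum_{\mathcal A}|u'-e|^2\le C\sum_{\mathcal A}|u-e|^2 .
\end{equation}
The same holds with inside and outside exchanged. Indeed, take $y=e+\chi(u-e)$ with a linear cutoff $\chi$. Let $\Pi_z(y)$ be the point where the ray from $z$ through $y$ meets the unit sphere. For $|z|\le1/2$ this map fixes unit vectors and obeys $|\Pi_z(y)-\Pi_z(y')|\le C|y-y'|/|y-z|$. Since $|y-z|^{-2}$ is locally integrable in three dimensions, averaging over $z$ shows that some $u'=\Pi_z(y)$ satisfies Eq.~(\ref{glue}). If $w=r$ and $e$ is a unit vector nearest to the mean of $u$ on $\mathcal A$, the Poincar\'e inequality removes the term with $w^{-2}$.

Comparison with $u'$ will produce nondecreasing functions $\Phi(r)$, $r\le r_0$, that satisfy
\begin{equation}\label{hole}
\Phi(r)\le C[\Phi(r+w)-\Phi(r)]+A\ell/w\quad(2\le w\le\ell),\qquad \Phi(r_0)\le A\ell^2 .
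\end{equation}
These conditions imply $\Phi(r_0-C'\ell)\le C'A$, with $C'$ depending only on $C$. In fact $\Phi(r)\le\theta\Phi(r+w)+A\ell/w$, where $\theta=C/(1+C)<1$. Step inward from $r_0$ by $w_i=\lceil2\theta^{-i/2}\rceil$, $i=0,\dots,I$, as long as $w_i\le\ell$. The total distance is $O(\ell)$ and $\theta^{I/2}=O(1/\ell)$. The final value of $\Phi$ is thus at most $\theta^{I+1}A\ell^2+A\ell\sum_i\theta^{I-i/2}=O(A)$.

We can now prove Eq.~(\ref{count}). Take $\xi=\eta$ and fix $\epsilon$ so that $C\epsilon\le1/4$ in Eq.~(\ref{normal}). First let $\epsilon/2<h\ell\le\epsilon$. With $\hat k^2$ the symbol of $-\Delta$,
\[
\tau=\frac{h^2}{3L^2}\sum_k\frac{\hat k^2}{(\hat k^2+\ell^{-2})^2}=2\sigma^2+O(h^2).
\]
For any choice of states, Eq.~(\ref{normal}) gives
\begin{equation}\label{coercive}
L^{-2}\E H\ge-\tau+\tfrac14\|\nabla u\|_2^2-Ch^2,
\end{equation}
while a constant $u$ has $L^{-2}\E H\le-\tau+Ch^2$. The ground state therefore has $\E H=-\N[\Lambda+O(1)]$ and $\|\nabla u\|_2\le Ch$. By Eq.~(\ref{area}), $\E S(\infty)\le C\N$.

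For small skyrmions we use Eq.~(\ref{normal}) with a smaller $\ell$. Let $\Phi(r)=\sum_{D_r}|\nabla u|^2$ in the ground state. Let $r_0$ be a large fixed multiple of $\ell$, and put $Y=\sum_{D_{r_0}}Z_x\prec h\ell$. Comparison with $u'$ gives Eq.~(\ref{hole}) with $A=O(1+Y)$, so $\Phi(\ell)\le C(1+Y)$. Comparison with $w=r$ gives $\Phi(r)\le\theta\Phi(2r)+CY$ with some $\theta<1$. Hence $\Phi(2^{-i}\ell)\le C\theta^i+CY$. By Eq.~(\ref{area}), for a large fixed $i$ the square $D_{2^{-i}\ell}$ contains no skyrmion unless $Y\ge c$, and in that case $\sum|d|\le CY$. The mean of $\sum|d|$ in this square is therefore at most $C_p\E Y^{p+2}\le C_p(h\ell)^{p+2}$. For $1\le\lambda\le c/h$ choose $2\lambda\le2^{-i}\ell<4\lambda$. There are $CL^2/\lambda^2$ translates of the square such that every set of diameter $\lambda$ lies in one of them. Summing over these translates completes the proof of Eq.~(\ref{count}).

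We turn to the existence of skyrmions. The plan is to find a smooth field that holds a skyrmion, and then to show that the RF imitates this field with a probability independent of $h$. Let $M$ be a large integer, $\epsilon=M^{-3}$, and $\epsilon/2<h\ell\le\epsilon$. Until the end of the proof of (II), constants $C$ do not depend on $M$, and $h$ is small depending on $M$. Fix a smooth unit field $n$ on the plane that has degree $d\neq0$ and equals a constant $e$ outside $[-\frac12,\frac12]^2$. For $0\le t\le1$ put
\begin{equation}\label{clean}
v_t(x)=(1-t)e+t\,n(x/\ell),\qquad f=(\ell^{-2}-\Delta)v_t,\qquad
F_t(u)=\tfrac12\sum_x\left[|\nabla(u-v_t)|^2+\ell^{-2}|u-v_t|^2\right].
\end{equation}
Then $|f|\le C/\ell^2$. Under local changes of a unit field, $F_t$ changes exactly as $\sum(\frac12|\nabla u|^2-f\cdot u)$ does. Let $m_t$ be its infimum over unit fields on $\mathbb Z^2$ that equal $e$ outside a finite set. Clearly $m_t\le F_t(e)\le C$ and $m_0=m_1=0$. We call such a field nearly optimal if $F_t\le m_t+O(1/M)$. A nearly optimal $u$ has four properties.

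(a) The part of $F_t(u)$ outside $D_{M\ell}$ is $O(1/M)$. Indeed, one of the annuli of width $\ell$ between $D_\ell$ and $D_{M\ell}$ contributes $O(1/M)$. Joining $u$ to $e$ across it by Eq.~(\ref{glue}) removes the whole outer part at the cost $O(1/M)$, and the result cannot lie below $m_t$. This also produces nearly optimal fields equal to $e$ outside $D_{M\ell}$, which we call confined.

(b) $|\nabla u|^2=O(1/M)$ at every site. To see this, center the squares at that site and let $\Phi(r)=\sum_{D_r}|\nabla u|^2\le C$. For $2\le r\le\sqrt\ell$, comparison with $w=r$ changes $\sum f\cdot u$ by $O(1/\ell)$. Thus $\Phi(r)\le\theta\Phi(2r)+C/M$, and iteration gives $\Phi(2)\le C/M+C\ell^{-c}$.

(c) By (b), the interpolated field has a degree $\deg u$. Let $\mathcal Q(u)$ be its signed area on $D_{2M\ell}$ divided by $4\pi$. By (a), $\mathcal Q(u)=\deg u+O(1/M)$. Also by (a), one of the contours $|x|_\infty=r$ with $M\ell<r\le(M+1)\ell$ contributes $O(1/M\ell)$ to $F_t$. Along it the one-dimensional Sobolev inequality gives
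\[
\max|u-e|^2\le C\sum\left(\ell|\nabla u|^2+\ell^{-1}|u-e|^2\right)=O(1/M).
\]
The exterior of this contour has too little energy to cover a hemisphere. Its interior therefore has charge $\deg u$, both for $u$ and for every field within $4\epsilon$ of $u$.

(d) $\deg u=0$ if $t=0$, and $\deg u=d$ if $t=1$. In these cases $v_t$ is a unit field and $F_t(u)=O(1/M)$. For a linear interpolation $V$ the area density is $V\cdot(\partial_1V\times\partial_2V)/|V|^3$. If $V$ and $V'$ interpolate $u$ and $v_t$, the two densities differ by at most $C|\nabla(V-V')|(|\nabla V|+|\nabla V'|)+C|V-V'||\nabla V'|^2$. The integral of this is $O(M^{-1/2})$, so the degrees agree.

For every $t$, (a) supplies a confined field with $F_t\le m_t+C_1/M$, where $C_1$ is fixed. Consider the set of $t$ for which some such field has zero degree, and the set for which some such field has nonzero degree. They cover $[0,1]$ and are nonempty by (d), so their closures share a point $t_*$. The norm $\sqrt{F_t(u)}$ is Lipschitz in $t$, uniformly in $u$. Consequently there are two confined nearly optimal fields $n_0,n_1$ at $t=t_*$, with $\deg n_0=0$ and $\deg n_1\neq0$.

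Now fix $t$ and consider the cell $D_{5M\ell}$ of the disordered sample. Put $\xi=\eta-f/h$ in the cell and $\xi=0$ outside. We reweight the RF in the cell by the density $\prod_x(1+3\eta_x\cdot f_x/h)$, which is positive because $|f|/h\le C/(\epsilon\ell)$. Under the new law the $\xi_x$ in the cell are independent and centered, with covariance $\frac13{\bf 1}-f\otimes f/h^2$. Equation~(\ref{normal}) thus applies, and the new mean of $\sum_{\rm cell}Z_x$ is at most $CM^2h\ell\le C_2/M$. We call the cell active if $\sum_{\rm cell}Z_x\le2C_2/M$. This event depends only on the RF in the cell and has new probability at least $1/2$. The mean square of the density is $\prod(1+3|f|^2/h^2)\le\exp(CM^2/\epsilon^2)$. By the Cauchy-Schwarz inequality the true probability satisfies
\begin{equation}\label{prob}
{\rm Prob}({\rm active})\ge\tfrac14\exp(-CM^8).
\end{equation}
The side of a cell is less than $R_f/2$, so the sample holds at least $\N/4$ disjoint cells. They are active independently. By the Chernoff bound, at least $c\N$ of them are active with probability at least $1-e^{-c\N}$, where $c$ depends on $M$.

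The texture in an active cell can be controlled whatever the spins outside are. Let $n_*$ be a confined nearly optimal field, and let $s=\G u$. Suppose that
\begin{equation}\label{hyp}
H(s)\le H(\G u')+1/M\quad\mbox{whenever $u'=n_*$ on $D_{2M\ell}$ and $u'=u$ outside the cell.}
\end{equation}
We claim that $u$ then coincides on $D_{2M\ell}$ with a nearly optimal field. Let $\Phi(r)$ and $\Phi'(r)$ now denote the parts of $F_t(u)$ and $F_t(u')$ that come from $x\in D_r$. In the cell $h\eta=h\xi+f$ and $|f\cdot(s-u)|\le C\epsilon/\ell^2$. If $u'=u$ outside $D_{r-1}$, with $r\le5M\ell$, Eq.~(\ref{normal}) gives
\begin{equation}\label{compare}
|H(s)-H(\G u')-\Phi(r)+\Phi'(r)|\le C/M+C\epsilon[\Phi(r)+\Phi'(r)].
\end{equation}
For $r\ge2M\ell$ and $2\le w\le\ell$, take $u'=n_*$ on $D_r$ and join it to $u$ across $\mathcal A$ by Eq.~(\ref{glue}). Equation~(\ref{hyp}), together with Eq.~(\ref{compare}) at the radius $r+w\le5M\ell$, yields
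\begin{equation}\label{cacc}
\Phi(r)\le m_t+\frac CM+C[\Phi(r+w)-\Phi(r)]+\frac C{w^2}\sum_{\mathcal A}|u-e|^2 .
\end{equation}
The last term is at most $CM\ell/w$, and $\Phi(5M\ell)\le CM^2\ell^2$. So Eq.~(\ref{hole}) holds with $A=CM^2$, and $\Phi(4M\ell)\le CM^2$. For $w=\ell$ the last term is absorbed by the preceding one, so that $\Phi(r)\le\theta\Phi(r+\ell)+C$. After $M$ such steps, $\Phi(3M\ell)\le C+CM^2\theta^M\le C$. There is then an $r$ between $2M\ell$ and $3M\ell$ with $\Phi(r+\ell)-\Phi(r)\le C/M$, and Eq.~(\ref{cacc}) gives $\Phi(r)\le m_t+C/M$. Joining $u$ to $e$ outside this radius produces a field $\hat u$ with
\begin{equation}\label{hat}
m_t\le F_t(\hat u)\le\Phi(r)+C/M\le m_t+C/M ,
\end{equation}
which proves the claim. At the same radius $\Phi'(r+\ell)\le m_t+C/M$. Equations~(\ref{compare}) and (\ref{hat}) therefore also show that inserting $n_*$ raises $H$ by at most $C/M$.

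A ground state always satisfies Eq.~(\ref{hyp}). Take $t=1$ and $n_*=v_1$. By (b)--(d), every active cell contains a skyrmion of charge $d$. This completes the proof of (I).

To prove (II), take $t=t_*$. Let $\nu$ be the number of active cells; each has its own map $\G$ and texture $u$. For $\omega\in\{0,1\}^\nu$, let $\mathcal C_\omega$ be the set of spin configurations such that in the $i$th cell, for every $i$,
\begin{equation}\label{constraint}
|\nabla_\beta u|\le\tfrac14\ \mbox{ on all bonds of }D_{2M\ell},\qquad
|\mathcal Q(u)-\deg n_{\omega_i}|\le\tfrac14 .
\end{equation}
These sets are compact and mutually disjoint. Inserting the fields $n_{\omega_i}$ into the ground state gives a point of $\mathcal C_\omega$ with excess energy at most $C\nu/M$, which is below $\delta\nu$ for large $M$. Now let $s\in\mathcal C_\omega$ have $H(s)\le\min_{\mathcal C_\omega}H+1/M$. It satisfies Eq.~(\ref{hyp}) in each cell with $n_*=n_{\omega_i}$, because all the competitors belong to $\mathcal C_\omega$. By the claim and by (b) and (c), the left sides of Eq.~(\ref{constraint}) are $O(M^{-1/2})$, and a central square of the $i$th cell has charge $\deg n_{\omega_i}$. In particular $s$ is an interior point of $\mathcal C_\omega$. A minimizer over $\mathcal C_\omega$ is thus a local minimum of $H$, and any path from it to the boundary of $\mathcal C_\omega$ rises by more than $1/M$. This proves (II).

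We now compute the ripple. Return to $\xi=\eta$, with $\epsilon$ fixed and $\epsilon/2<h\ell\le\epsilon$. In the ground state $\|\nabla u\|_2\le Ch$. Equations~(\ref{gauge}) and (\ref{PW}) then give $\|\nabla s-P\nabla\phi\|_2\le Ch$ and $\|P\nabla\phi\|_2^2=2\tau+O(h^2)$. Therefore
\begin{equation}\label{exch}
\|\nabla s\|_2=2\sigma+O(h),\qquad E_{\rm CA}=4\Lambda+O(\sqrt\Lambda).
\end{equation}
The same steps apply to the quotient $\nabla_{\bf R}s=(s_{x+{\bf R}}-s_x)/R$. Indeed, the derivation of Eq.~(\ref{gauge}) holds for any pair of sites, and the bounds on $W$ used only that the symbol of the difference operator is $O(|k|)$. Hence $\|\nabla_{\bf R}s-P\nabla_{\bf R}\phi\|_2\le Ch$ and
\[
\|P\nabla_{\bf R}\phi\|_2^2=\frac{4h^2}{3R^2L^2}\sum_k\frac{1-\cos k\cdot{\bf R}}{(\hat k^2+\ell^{-2})^2}+O(h^2)
=\frac{h^2}{6\pi}\left[\ln\frac{R_f}R+O(1)\right].
\]
This proves Eq.~(\ref{CF}). Its leading term agrees with the short-distance expansion of the function $(R/R_f)K_1(R/R_f)$ that appears in Ref.~\cite{CG}.

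Next let $s$ be any stationary state with $\E H\le0$. Equations~(\ref{gauge}) and (\ref{coercive}) give $\|\nabla s\|_2\le C\sigma$. Stationarity means
\begin{equation}\label{EL}
-\Delta s=hP\eta+\mu s,\qquad \mu_x=\tfrac12\sum_{y\sim x}|s_y-s_x|^2 .
\end{equation}
Put $r=R_f/\Lambda^2$, $G=(r^{-2}-\Delta)^{-1}$, and $\varphi=hG\eta$. Then $\|\nabla\varphi\|_2\le C\sigma$. Hoeffding's inequality gives ${\rm Prob}(|\varphi|>y)\le C\exp(-c\Lambda^4y^2)$. Splitting at $|\varphi|=1/\Lambda$, we find that $|\nabla_\beta s||\varphi|$ has $L^2$ norm $o(\sigma)$, with $\varphi$ taken at either end of the bond. From Eq.~(\ref{EL}),
\[
(r^{-2}-\Delta)(s-P\varphi)=r^{-2}s+\Big[\mu s+\tfrac12\sum_{y\sim x}(P_y-P_x)(\varphi_y-\varphi_x)\Big]
+\tfrac12\sum_{y\sim x}(P_y-P_x)(\varphi_y+\varphi_x).
\]
We apply $\nabla G$ to both sides. The bracket has $L^1$ norm $O(\sigma^2)$. The kernel of $\nabla G$ has absolute sum $O(r)$, since that of $\nabla e^{t\Delta}$ has absolute sum $O(t^{-1/2})$. So the bracket contributes $O(r\sigma^2)=o(\sigma)$ in $L^1$. The last sum is the lattice divergence of a field of $L^2$ norm $o(\sigma)$, and $\nabla G\,{\rm div}$ has a bounded symbol. Thus
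\begin{equation}\label{split}
\|\nabla s/\sigma-PX-b\|_1\to0,\qquad X=\nabla\varphi/\sigma,\qquad b=r^{-2}G\nabla s/\sigma ,
\end{equation}
where $\|b\|_2\le C$ and $\|\nabla b\|_2\le C/r$.

The $3\times2$ matrix $X$ is a sum of independent terms of size $O(h/\sigma)=o(1)$. Its covariance tends to the identity, because $\ln r\sim\Lambda$. By the central limit theorem it becomes a standard Gaussian matrix.

It also becomes independent of $(s,b)$. Parseval's identity gives $\sum_z|{\rm Cov}(X_0,X_z)|^2\le Cr^2/\Lambda^2$. In a square of side $r/\sqrt\Lambda$, all but a vanishing fraction of pairs of sites therefore have covariance $o(1)$. Let $\Psi$ and $\Psi'$ be bounded Lipschitz functions. By the central limit theorem for pairs, the average of $\Psi(X)$ over this square has variance $o(1)$. A translation within the square changes $(s,b)$ by only $o(1)$ in $L^2$, so in $\langle\Psi'(s,b)\Psi(X)\rangle$ we may replace $\Psi(X)$ by that average. The mean then factorizes in the limit.

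Consequently, along any sequence $h\to0$, every subsequential limit in law of $(s,\nabla s/\sigma)$ has the form $(s,P_sX+b)$, with $X$ standard Gaussian and independent of $(s,b)$. The mean of $|P_sX+b|^2$ is $4+\E|b|^2$. The variable $4\pi q/\sigma^2$ tends to $\det(X'+b')$, where primes denote the $2\times2$ matrices of components tangent to the sphere. Since $|\det|$ is convex in each column, and the columns of $X'$ are independent and symmetric, $\E|\det(X'+b')|\ge\E|\det X'|$. The characteristic function of $\det X'$ is $1/(1+k^2)$, so its density is $\frac12e^{-|t|}$ and $\E|\det X'|=1$. Fatou's lemma now gives Eq.~(\ref{logs}). In the ground state Eq.~(\ref{exch}) forces $b=0$ in the limit and makes $|\nabla s|^2/\sigma^2$, and hence $q/\sigma^2$, uniformly integrable. This completes the proof of (III).

Statement (IV) follows from stability. At a local minimum, $\sum[|\nabla v|^2-(\mu-h\eta\cdot s)|v|^2]\ge0$ for every tangent field $v$. We add these inequalities for the three columns of $P$. Since ${\rm tr}(P_x-P_y)^2=2|s_x-s_y|^2-\frac12|s_x-s_y|^4$, the quadratic terms cancel and leave $\|\nabla s\|_4^4\le8h\langle\eta\cdot s\rangle$. Define $\varphi$ as above but with $r=h^{-1/3}$. Then $\|\varphi\|_2\le Chr$, and Eq.~(\ref{EL}) gives
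\[
h\langle\eta\cdot s\rangle=\langle\varphi\cdot(hP\eta+\mu s+r^{-2}s)\rangle\le Ch^{2/3}\left(h^{2/3}+\|\nabla s\|_4^2\right).
\]
Hence $\|\nabla s\|_2^2\le\|\nabla s\|_4^2\le Ch^{2/3}$, as claimed. The length $h^{-1/3}$ has the same exponent as the collapse size estimated for random anisotropy in Ref.~\cite{NJP}.

At $h=0.1$, the value used in Ref.~\cite{CG}, the leading terms in Eq.~(\ref{logs}) are $E_{\rm CA}\approx15$ and $Q_{\rm CA}\approx0.6$. These should be compared with the skyrmion energy $4\pi\approx12.6$ and with the reported $Q_{\rm CA}\approx0.95$. We do not control the corrections at this field. The comparison suggests, however, that the ripple, which by itself carries no topological degree, accounts for much of what was measured. At weak enough fields $Q_{\rm CA}$ exceeds the number of ground-state skyrmions per correlated area by an arbitrarily large factor.

In conclusion, we have proved that a weak random field fills the ground state of the 2D exchange model with skyrmions and antiskyrmions at the IM concentration, and that it creates exponentially many metastable arrangements of skyrmions. The constants in our lower bounds are independent of the field but far from optimal. The long-distance decay of spin and TCD correlations remains open, as do the skyrmion content of the state relaxed from a collinear one and the sharpness of (IV). The logarithmic growth of $Q_{\rm CA}$ can be tested in the simulations of Ref.~\cite{CG} by varying the field strength.

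\end{document}
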